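\documentclass[fleqn,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{mathtools,amssymb,braket,url}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}

\title{The Limits of Teleporting a Qubit with Fewer than Two Classical Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Teleportation of a qubit normally costs two classical bits. A sender who holds several copies of the qubit can succeed with one bit more than half of the time, but the known protocol loses this advantage on some states, and it has been unclear how far the idea can go. Here we give one-bit protocols that deliver \emph{every} unknown qubit exactly, with probability $17/30$ from two copies, $73/120$ from three copies, and $3/4-O(1/k)$ from $k$ copies. We prove that $3/4-\Theta(1/k)$ is optimal when the parties share any number of Bell pairs and the receiver applies unitary corrections. With arbitrary finite-dimensional entanglement and arbitrary corrections the probability stays below $0.761$, even if the sender knows the state. In the same generality we prove that three messages never suffice for exact and deterministic transmission. The cost of that task is therefore exactly two bits, whatever the number of copies.
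\end{abstract}

\section*{Introduction}

Quantum teleportation \cite{bennett93} moves the state of a qubit between distant parties by consuming shared entanglement and classical communication. It underlies quantum repeaters \cite{briegel98} and several architectures for quantum computation \cite{gottesman99}. The original protocol sends one of four messages, and this is necessary when the sender holds a single unknown qubit. A source that can be run repeatedly, however, gives her many copies, and sometimes she even knows the state.

Lo \cite{lo00} conjectured that two bits per qubit are needed even for known states. Pati \cite{pati00} showed that one bit is enough for states on a great circle of the Bloch sphere. Bennett et al.\ \cite{bennett01,bennett05} reached one bit per qubit asymptotically, allowing a small failure probability or messages of variable length. For exact and deterministic transmission of one qubit, the two-bit bound has been proved under additional hypotheses. Leung and Shor \cite{leung03} assume that the receiver learns nothing beyond one copy of the state. Hayashi, Hashimoto and Horibe \cite{hayashi03} remove that assumption but allow only one Bell pair. Such a restriction can matter: Lalonde \cite{lalonde26} found that extra entanglement lowers the cost of exactly preparing real states in higher dimensions.

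Parakh \cite{parakh21} considered a sender with several copies of an unknown qubit $\ket{\phi}=a\ket{0}+b\ket{1}$. His protocol spends one copy on resetting the Bell pair after an unfavorable outcome, and so needs only one bit with probability above one-half. The gain is proportional to $|ab|^2$, and the probability guaranteed for all states remains one-half. Grosshans et al.\ \cite{grosshans26} found that $k$ copies and one Bell pair give the optimal probability $k/(2k+2)$ when the receiver makes no correction. Applied to each of two messages, this gives only the bound $k/(k+1)$, which tends to one. For a known qubit, the column method \cite{bennett01,bennett05} with two Bell pairs succeeds with probability $3/4$. Muguruza and Speelman \cite{muguruza24} proved this optimal when the receiver can only choose between his halves of the two pairs.

In this paper we first construct one-bit protocols for unknown qubits whose success probability is the same for all states. It exceeds one-half with two copies and tends to $3/4$ (Result 1). We then show that $3/4$ cannot be exceeded with any number of Bell pairs and any unitary corrections, and that other finite-dimensional resources can add less than $0.011$ (Result 2). Finally, we show that a protocol with three messages can be certain of success only on a curve on the Bloch sphere (Result 3).

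The last result settles the zero-error form of Parakh's question. It also proves Lo's conjecture for a single qubit and fixed-length one-way messages, without the hypotheses of Refs.~\cite{leung03,hayashi03}.

\section{Result}

We begin by describing a general protocol. The sender, Alice, and the receiver, Bob, share a finite-dimensional state that does not depend on $\ket{\phi}$. Let $\rho$ be Bob's reduced state and $B$ its support. Alice holds $k$ copies of $\ket{\phi}$ or, in the strongest case, its classical description. She performs a measurement whose outcome is either a message $m\in\{0,\dots,M-1\}$ or ``failure''. Write $X_m\ge0$ and $X_{\rm f}\ge0$ for Bob's unnormalized states after these outcomes. They depend on $\ket{\phi}$, but their sum does not:
\begin{equation}\label{eq:sum}
X_0+\dots+X_{M-1}+X_{\rm f}=\rho .
\end{equation}

On receiving $m$, Bob applies a channel. We represent it by an isometry $V_m:B\to Q\otimes H$, where $Q=\C^2$ is the output qubit and $H$ is discarded. Throughout, qubit bras and kets placed next to such operators act on $Q$ alone. Put $\ket{\phi^\perp}=-\bar b\ket{0}+\bar a\ket{1}$. Since $X_m\ge 0$, the output is exactly $\ket{\phi}$ if and only if
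\begin{equation}\label{eq:exact}
\bra{\phi^\perp}V_mX_m=0 .
\end{equation}
We require this for every message. The success probability is $p(\phi)=1-\Tr X_{\rm f}$. A one-bit protocol has $M=2$. As in Ref.~\cite{parakh21}, Alice knows whether an attempt has succeeded, and we count the messages used in successful attempts.

Two questions arise. How large can $p(\phi)$ be with two messages, and can it equal one with three?

\subsection{Teleporting with One Bit}

Let $H$ carry spin $j\ge\frac12$, with spin operators $\mathbf J$. Let $\Pi_\pm$ project $Q\otimes H$ onto total spin $j\pm\frac12$. For $\alpha,\beta>0$ with $(2j+2)\alpha+2j\beta=1$, define
\begin{equation}\label{eq:resource}
\rho=\alpha\Pi_++\beta\Pi_-,\qquad
V=\Pi_+-\Pi_-=\frac{1+2\,\boldsymbol\sigma\cdot\mathbf J}{2j+1}.
\end{equation}
The parties share $\sum_i\ket{i}\otimes\rho^{1/2}\ket{i}$. Bob does nothing if $m=0$ and applies the unitary $V$ if $m=1$. He then discards $H$.

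Alice's copies lie in the symmetric subspace $\mathcal C$ of $k$ qubits, which carries spin $k/2$. She uses a form of the steering construction of Ref.~\cite{hughston93}. Suppose that $W_0,W_1\ge0$ act on $\mathcal C\otimes Q\otimes H$ and satisfy
\begin{equation}\label{eq:feasible}
W_0+W_1\le 1\otimes\rho .
\end{equation}
Alice applies the unitary $\ket{1}\!\bra{0}-\ket{0}\!\bra{1}$ to each copy, which turns $\ket{\phi}$ into the complex conjugate of $\ket{\phi^\perp}$. She then measures the copies together with her share, using the effects $(\rho^{-1/2}W_m\rho^{-1/2})^T$ and assigning the remainder to failure. This is a valid measurement by Equation~\ref{eq:feasible}, and it leaves Bob with
\begin{equation}\label{eq:steer}
X_m=\bra{\chi}W_m\ket{\chi},\qquad \ket{\chi}=\ket{\phi^\perp}^{\otimes k}\in\mathcal C .
\end{equation}

To choose $W_m$, put $\ell=(k-1)/2$ and let $P$ project $\mathcal C\otimes Q$ onto total spin $\ell$. Up to a local change of basis, $P$ is the effect used by Grosshans et al.\ \cite{grosshans26}. Let $\mathbf S$ be the total spin of $\mathcal C\otimes Q$. On the range of $P$ we have $\boldsymbol\sigma\cdot\mathbf S=\ell(\ell+1)+\frac34-\frac k2(\frac k2+1)=-\ell$. The Wigner--Eckart theorem therefore gives $P\boldsymbol\sigma P=-2\mathbf SP/(k+1)$. Now couple spin $\ell$ with spin $j$, and let $P_L$ project onto the resulting spin $L\in\{|\ell-j|,\dots,\ell+j\}$. Equation~\ref{eq:resource} gives
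\begin{equation}
PVP=\sum_L\lambda_LP_L,\qquad
\lambda_L=\frac1{2j+1}\left(1-2\,\frac{L(L+1)-\ell(\ell+1)-j(j+1)}{k+1}\right).
\end{equation}
Reading a fraction with zero denominator as $+\infty$, we set
\begin{equation}
W_0=\sum_Lg_LP_L,\qquad W_1=VW_0V,\qquad
g_L=\min\left\{\frac{\alpha}{1+\lambda_L},\frac{\beta}{1-\lambda_L}\right\}.
\end{equation}

To check Equation~\ref{eq:feasible}, note that $W_0+W_1=2\Pi_+W_0\Pi_++2\Pi_-W_0\Pi_-$. Let $\ket v$ run through orthonormal bases of the ranges of the $P_L$. Since $P\Pi_\pm P=\frac12\sum_L(1\pm\lambda_L)P_L$, the vectors $\Pi_\pm\ket v$ are mutually orthogonal, with squared norms $(1\pm\lambda_L)/2$. The nonzero eigenvalues of $W_0+W_1$ are thus $g_L(1+\lambda_L)\le\alpha$ on the range of $\Pi_+$ and $g_L(1-\lambda_L)\le\beta$ on the range of $\Pi_-$, as required.

The vector $\ket{\chi}\ket{\phi^\perp}$ has spin $(k+1)/2$, so $P$ annihilates it. Hence $\bra{\phi^\perp}X_0=0$. Since $VX_1V=X_0$, both messages deliver $\ket{\phi}$ exactly. The operators $W_m$ are rotation invariant, so their partial traces over $Q\otimes H$ are multiples of the identity on $\mathcal C$. The success probability is therefore independent of $\ket{\phi}$:
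\begin{equation}\label{eq:prob}
p=\frac{2}{k+1}\sum_L(2L+1)\,g_L .
\end{equation}

Take $j=\frac12$ and $k\ge2$, so that $V$ swaps Bob's two qubits. The values of $\lambda_L$ are $1/(k+1)$ and $1$, with multiplicities $k+1$ and $k-1$. Choosing $\alpha=(k+2)/(4k+6)$ and $\beta=k/(4k+6)$ gives
\begin{equation}\label{eq:pk}
p_k=\frac{2(k+1)^2+(k-1)(k+2)}{(k+1)(4k+6)}=\frac{k(3k+5)}{2(k+1)(2k+3)} .
\end{equation}
Choosing $\alpha=\beta=\frac14$, which corresponds to two Bell pairs, gives
\begin{equation}\label{eq:bell}
p=\frac34-\frac1{2(k+1)}-\frac1{2(k+2)} .
\end{equation}

With few copies, a larger spin does better. For $k=2$ take $j=\frac32$ and $\alpha=\beta=\frac18$, which corresponds to three Bell pairs. Then $\lambda_2=0$ and $\lambda_1=\frac23$, so $p=\frac23\cdot\frac18(5+\frac95)=\frac{17}{30}$. For $k=3$ take $j=1$ and $\alpha=\beta=\frac16$. Then $\lambda_2=0$, $\lambda_1=\frac23$ and $\lambda_0=1$, so $p=\frac12\cdot\frac16(5+\frac95+\frac12)=\frac{73}{120}$. We have proved the following.

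\medskip\noindent\textbf{Result 1.} \textit{With one classical bit, every unknown pure qubit can be teleported exactly with probability $17/30$ from two copies, $73/120$ from three copies, and $p_k$ from any $k\ge2$ copies. The probability $p_k$ tends to $3/4$.}

\subsection{Bounding the Success Probability}

Now consider an arbitrary one-bit protocol. We put it in a symmetric form, derive an identity that every such protocol obeys, and deduce two bounds from that identity. We write $\E$ for the uniform average over pure qubit states. For an operator $K$ we write $\re K=(K+K^\dagger)/2$ and $\im K=(K-K^\dagger)/2i$.

\paragraph{A symmetric form.}
We may use the same $H$ for both messages. Choose a unitary $U$ on $Q\otimes H$ with $UV_0=V_1$. On $Q\otimes(H\oplus H)$ define
\begin{equation}
\begin{aligned}
V&=\begin{pmatrix}0&U^\dagger\\U&0\end{pmatrix},&
\tau&=\tfrac12\big(V_0\rho V_0^\dagger\oplus V_1\rho V_1^\dagger\big),\\
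X&=\tfrac12\big(V_0X_0V_0^\dagger\oplus V_1X_1V_1^\dagger\big),\qquad&
F&=\tfrac12\big(V_0X_{\rm f}V_0^\dagger\oplus V_1X_{\rm f}V_1^\dagger\big).
\end{aligned}
\end{equation}
The operator $V$ is Hermitian and unitary, and it commutes with $\tau$ and $F$. Put $\ket\psi=\ket{\phi^\perp}$. Equations~\ref{eq:sum} and~\ref{eq:exact} become $\tau=X+VXV+F$ and $\bra\psi X=0$, and the failure probability is $\Tr F$.

Write $K_\psi=\bra\psi K\ket\psi$, an operator on $H\oplus H$, and let $Y=V\tau$. This Hermitian operator does not depend on the input. Since $Y=VX+XV+VF$ and $X\ket\psi=0$,
\begin{equation}\label{eq:YF}
Y_\psi=(F_+)_\psi-(F_-)_\psi,\qquad F_\pm=\Pi_\pm F\Pi_\pm\ge0,\qquad \Pi_\pm=\tfrac12(1\pm V).
\end{equation}
Here $F=F_++F_-$. Failure can thus be rare only if $Y_\psi$ is small, and the next step shows that $Y_\psi$ cannot be small on average.

\paragraph{An identity.}
Let $\ket{\psi'}$ be a unit vector orthogonal to $\ket\psi$. Define the Hermitian contractions $x=\bra\psi V\ket\psi$ and $y=-\bra{\psi'}V\ket{\psi'}$. For $s>0$ put $R_x=(x-is)^{-1}$, $R_y=(y-is)^{-1}$ and
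\begin{equation}
f_s=\frac{x}{x^2+s^2}+s\,\im(R_yR_x).
\end{equation}
We will show that
\begin{equation}\label{eq:identity}
\E\,\Tr(Y_\psi f_s)=\frac1{2(1+s^2)} .
\end{equation}

Write $\ket\psi=u\ket0$ and $\ket{\psi'}=u\ket1$, with $u\in SU(2)$ distributed according to Haar measure. Let $\delta$ be the complex left-invariant vector field with $\delta u=u\ket1\!\bra0$. It obeys the Leibniz rule, and invariance of the measure gives $\E\,\delta K=0$ for every smooth function $K$ of $u$. Since $u^\dagger=u^{-1}$,
\begin{equation}
\delta\ket\psi=\ket{\psi'},\qquad\delta\ket{\psi'}=0,\qquad
\delta\bra\psi=0,\qquad\delta\bra{\psi'}=-\bra\psi .
\end{equation}

Let $\Lambda=V-is$, with blocks $\Lambda_{ij}$ in the basis $(\ket\psi,\ket{\psi'})$. Then $\Lambda_{00}^{-1}=R_x$, $\delta\Lambda_{00}=\Lambda_{01}$ and $\delta\Lambda_{10}=\Lambda_{11}-\Lambda_{00}$. Consequently,
\begin{equation}
\delta(\Lambda_{10}R_x)=(\Lambda_{11}-\Lambda_{10}R_x\Lambda_{01})R_x-1=-(1+s^2)R_yR_x-1 .
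\end{equation}
The second equality holds because the Schur complement in parentheses is the inverse of the lower right block of $\Lambda^{-1}=(V+is)/(1+s^2)$.

Put $e=\ket\psi\!\bra\psi$. We have $\delta e=\ket{\psi'}\!\bra\psi$ and $\ket{\psi'}\!\bra\psi\otimes\Lambda_{10}R_x=\Lambda(e\otimes R_x)-e\otimes1$. Using $\E\,e=\frac12$, the relation $\E\,\delta(e\otimes\Lambda_{10}R_x)=0$ becomes
\begin{equation}
\E\big[\Lambda(e\otimes R_x)-(1+s^2)\,e\otimes R_yR_x\big]=1 .
\end{equation}
Multiply on the left by $sY$, use $Y\Lambda=\tau-isY$, and take the imaginary part of the trace. With $G=(x^2+s^2)^{-1}$, so that $R_x=(x+is)G$, this gives
\begin{equation}\label{eq:imag}
\E\,\Tr\big[s^2\tau_\psi G-s^2Y_\psi xG-(1+s^2)\,s\,Y_\psi\im(R_yR_x)\big]=0 .
\end{equation}

It remains to eliminate $\tau_\psi$. Let $\Sigma=(2e-1)\otimes1$ and $Z=(V\Sigma+\Sigma V)/2$. The operator $Z$ commutes with $V$ and $\Sigma$, and $e\otimes g(x)=\frac12(1+\Sigma)g(Z)$ for every function $g$. In a trace against an operator that commutes with $V$, we may replace $\Sigma$ by $(\Sigma+V\Sigma V)/2=VZ$. Hence
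\begin{equation}
\Tr(Y_\psi xG)-\Tr(\tau_\psi x^2G)
=\tfrac12\Tr\left[\tau\,\frac{(V+Z)Z-(1+VZ)Z^2}{Z^2+s^2}\right]
=\tfrac12\Tr\left[Y\,\frac{Z(1-Z^2)}{Z^2+s^2}\right].
\end{equation}
Exchanging $\ket\psi$ and $\ket{\psi'}$ changes the sign of $Z$, so this expression has mean zero. Since $s^2G=1-x^2G$ and $\E\Tr\tau_\psi=\frac12$, we get $\E\Tr(s^2\tau_\psi G)=\frac12-\E\Tr(Y_\psi xG)$. Substitution in Equation~\ref{eq:imag} proves Equation~\ref{eq:identity}.

\paragraph{Bell pairs and unitary corrections.}
Call a protocol \emph{standard} if $\rho$ is maximally mixed and each $V_m$ is unitary. This includes every protocol in which the parties share any number of Bell pairs, and Bob applies a unitary to his halves and keeps one of them. In a standard protocol $\tau=1/n$, where $n$ is the dimension of $Q\otimes(H\oplus H)$. Thus $Y_\psi=x/n$.

Let $\xi_i$ and $\eta_j$ be the eigenvalues of $x$ and $y$. Let $\mu_{ij}$ be the squared overlaps of corresponding orthonormal eigenvectors, so that $\sum_j\mu_{ij}=1$. Then
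\begin{equation}
\Tr(xf_s)=\sum_i\frac{\xi_i^2}{\xi_i^2+s^2}
+\sum_{i,j}\mu_{ij}\frac{s^2\,\xi_i(\xi_i+\eta_j)}{(\xi_i^2+s^2)(\eta_j^2+s^2)} .
\end{equation}
Terms with $\xi_i=0$ vanish, and for $\xi\ne0$ we have
\begin{equation}
\int_0^\infty\frac{\xi^2\,ds}{\xi^2+s^2}=\frac{\pi|\xi|}2,\qquad
\int_0^\infty\frac{s^2\,ds}{(\xi^2+s^2)(\eta^2+s^2)}=\frac{\pi}{2(|\xi|+|\eta|)} .
\end{equation}
It follows that $\int_0^\infty|\Tr(Y_\psi f_s)|\,ds\le\pi\|Y_\psi\|_1$. The right side of Equation~\ref{eq:identity} integrates to $\pi/4$. Together with Equation~\ref{eq:YF}, this yields
\begin{equation}\label{eq:quarter}
\tfrac14\le\E\,\|Y_\psi\|_1\le\E\,\Tr F_\psi\le\E\,\Tr F .
\end{equation}

The last step can be sharpened when Alice has only $k$ copies. Then $F$ is the image of $(\ket\phi\!\bra\phi)^{\otimes k}$ under a completely positive map. Its Choi representation has the form $F=\bra\chi W\ket\chi$, with $\ket\chi=\ket\psi^{\otimes k}$ and a fixed $W\ge0$ on $\mathcal C\otimes Q\otimes(H\oplus H)$. The mean of $e^{\otimes q}$ is the symmetric projector on $q$ qubits divided by $q+1$. Therefore $\E\Tr F=\Tr W/(k+1)$ and $\E\Tr F_\psi\le\Tr W/(k+2)$. The ratio is the familiar fidelity bound for the universal NOT gate \cite{buzek99}. Equation~\ref{eq:quarter} now gives
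\begin{equation}\label{eq:finite}
\E\,\Tr F\ge\frac{k+2}{4(k+1)} .
\end{equation}

\paragraph{Arbitrary entanglement and corrections.}
For a general protocol we use a single value of $s$. The operator $w=(y+is)R_y=1+2isR_y$ is unitary, and
\begin{equation}
f_s=\tfrac32\,xG-\tfrac12\re(wR_x).
\end{equation}
Expanding $(w^\dagger\pm R_x)^\dagger(w^\dagger\pm R_x)\ge0$ gives $\pm2\re(wR_x)\le1+G$. With $s^2=\frac13$ we obtain
\begin{equation}\label{eq:h}
\pm f_s\le h(\pm x),\qquad h(t)=\frac{3t^2+18t+4}{4(3t^2+1)} .
\end{equation}
On $[-1,1]$ we have $\frac12(1+t)h(t)\le\kappa$, where $\kappa=251/160$. Indeed, with all decimals exact,
\begin{equation}
8\kappa(3t^2+1)-(1+t)(3t^2+18t+4)=(t-0.86)^2(11.49-3t)+(0.051996-0.0184\,t),
\end{equation}
and both terms on the right are nonnegative on that interval.

The operators $N_\pm=\Pi_\pm\ket\psi$ satisfy $N_\pm^\dagger N_\pm=(1\pm x)/2$. The nonzero eigenvalues of $N_\pm h(\pm x)N_\pm^\dagger$ are therefore those of $\frac12(1\pm x)h(\pm x)$, which are at most $\kappa$. By Equations~\ref{eq:YF} and~\ref{eq:h},
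\begin{equation}
\Tr(Y_\psi f_s)\le\sum_\pm\Tr\big[F_\pm N_\pm h(\pm x)N_\pm^\dagger\big]\le\kappa\Tr F .
\end{equation}
The left side has mean $\frac38$ by Equation~\ref{eq:identity}, so $\E\Tr F\ge60/251$. Combining this with Equations~\ref{eq:bell}, \ref{eq:quarter} and~\ref{eq:finite} proves the following.

\medskip\noindent\textbf{Result 2.} \textit{Even if Alice knows the state, the average success probability of a standard one-bit protocol is at most $3/4$, and that of an arbitrary one-bit protocol is at most $191/251<0.761$. With $k\ge2$ copies, the optimal success probability $p_k^*$ of standard protocols, on average or in the worst case, satisfies}
\begin{equation}
\frac34-\frac1{k+1}\le p_k^*\le\frac34-\frac1{4(k+1)} .
\end{equation}

\subsection{Ruling Out Three Messages}

Finally, let $M=3$, with arbitrary finite-dimensional entanglement and arbitrary channels for Bob. Alice may know the state, and her measurement may depend on it in any way. Parametrize the inputs other than $\ket1$ as $\ket{\phi_z}\propto\ket0+z\ket1$. Let $\Omega\subseteq\C$ be the set of $z$ for which the protocol delivers $\ket{\phi_z}$ with certainty.

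Suppose, for a contradiction, that no nonzero polynomial in $z$ and $\bar z$ vanishes on $\Omega$. This remains true after finitely many points are removed from $\Omega$. So a polynomial identity in $(z,\bar z)$ that holds at all but finitely many points of $\Omega$ holds identically, and we may replace $\bar z$ in it by an independent variable $\bar w$. Below, \emph{generic} means for all but finitely many $z$.

Define
\begin{equation}
A_m(z)=(\bra1-z\bra0)V_m,\qquad
K_m(z)=\ker A_m(z)=\{v\in B:V_mv\in\ket{\phi_z}\otimes H\}.
\end{equation}
For $z\in\Omega$, Equations~\ref{eq:sum} and~\ref{eq:exact} read
\begin{equation}\label{eq:three}
\rho=X_0+X_1+X_2,\qquad A_m(z)X_m=0 .
\end{equation}

\paragraph{Bob's corrections must be unitary.}
Over the field of rational functions $\C(z)$, the kernel of $A_m$ has a basis of polynomial vectors. Their values form a basis of $K_m(z)$ for generic $z$. The states $\ket{\phi_z}$ and $\ket{\phi_{-1/\bar z}}$ are orthogonal and $V_m$ is an isometry, so $K_m(z)\perp K_m(-1/\bar z)$. The generic dimension of $K_m(z)$ is therefore at most $\frac12\dim B$.

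On the other hand, any two of the three kernels span $B$ for generic $z$. If $K_0$ and $K_1$ did not, a nonzero polynomial row vector $c(z)$ would annihilate both. For generic $z\in\Omega$, Equation~\ref{eq:three} would give $\rho\,c(z)^\dagger=X_2\,c(z)^\dagger$, and hence $A_2(z)\rho\,c(z)^\dagger=0$. Then $A_2(z)\rho\,c(w)^\dagger=0$ for all $z$ and $w$. Varying $z$ shows that $V_2\rho\,c(w)^\dagger=0$, which forces $c=0$ because $V_2\rho$ is injective. The other pairs are treated in the same way. Thus $\dim B=2r$ for some $r\ge1$, and for generic $z$
\begin{equation}\label{eq:position}
\dim K_m(z)=r,\qquad K_m(z)\cap K_{m'}(z)=\{0\}\quad(m\ne m').
\end{equation}

In particular, $B=K_m(z)\oplus K_m(-1/\bar z)$. So $V_mB$ is invariant under $\ket{\phi_z}\!\bra{\phi_z}\otimes1$ for generic $z$. These projectors span the operators on $Q$, so $V_mB=Q\otimes H_m$ with $\dim H_m=r$. We may therefore regard each $V_m$ as a unitary onto $Q\otimes\C^r$. We identify $B$ with this space so that $V_0=1$.

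\paragraph{The corrections are related by an operator with real spectrum.}
Each $A_m(z)$ is now an $r\times2r$ matrix. By Equation~\ref{eq:position}, stacking any two of them gives a matrix that is invertible for generic $z$. Expressing $A_2$ in terms of $A_0$ and $A_1$ and clearing denominators, we find
\begin{equation}\label{eq:relation}
D_0(z)+D_1(z)+D_2(z)=0,\qquad D_m(z)=L_m(z)A_m(z).
\end{equation}
Here $L_0$ and $L_1$ are polynomial $r\times r$ matrices, and $L_2$ is a nonzero scalar polynomial. The matrix $L_0(z)$ is generically invertible, since a left null vector would give a dependence among the rows of $A_1(z)$ and $A_2(z)$. The same holds for $L_1(z)$. Hence $\ker D_m(z)=K_m(z)$ for generic $z$.

For $z\in\Omega$, Equations~\ref{eq:three} and~\ref{eq:relation} give $D_0\rho D_1^\dagger=D_0X_2D_1^\dagger=-D_0X_2D_0^\dagger$, which is Hermitian. It follows that, for all $z$ and $w$,
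\begin{equation}\label{eq:polar}
D_0(z)\rho D_1(w)^\dagger=D_1(z)\rho D_0(w)^\dagger .
\end{equation}
Choose distinct generic points $w_1,w_2$, and let $\Gamma_m$ be the square matrix obtained by stacking $D_m(w_1)$ and $D_m(w_2)$. The matrix $\Gamma_0$ is invertible because $K_0(w_1)\cap K_0(w_2)=\{0\}$. Put $T=\rho\Gamma_1^\dagger(\rho\Gamma_0^\dagger)^{-1}$. Equations~\ref{eq:polar} and~\ref{eq:relation} give
\begin{equation}\label{eq:T}
D_1(z)=D_0(z)T,\qquad D_2(z)=-D_0(z)(1+T).
\end{equation}
In particular $\Gamma_1=\Gamma_0T$, and the definition of $T$ becomes $T=\rho T^\dagger\rho^{-1}$. So $\rho^{-1/2}T\rho^{1/2}$ is Hermitian, and every eigenvalue of $T$ is real.

\paragraph{This operator cannot act on the qubit.}
By Equation~\ref{eq:T}, $T$ maps $K_1(z)$ into $K_0(z)$, and $1+T$ maps $K_2(z)$ into $K_0(z)$. Both $TV_1^\dagger$ and $(1+T)V_2^\dagger$ therefore preserve $\ket{\phi_z}\otimes\C^r$ for generic $z$. An operator that preserves three such subspaces has the form $1\otimes t$: the first two make it block diagonal in the corresponding basis of $Q$, and the third makes the blocks equal. Since $V_1$ and $V_2$ are unitary, $TT^\dagger$ and $(1+T)(1+T)^\dagger$ also have this form. By subtraction, so does $T+T^\dagger$.

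We finish with the classical uniqueness argument for spectral factorization \cite{youla61}. Let $u$ be any unitary on $Q$, and put $T'=(u\otimes1)T(u\otimes1)^\dagger$. For real $\lambda$,
\begin{equation}
(\lambda-T)(\lambda-T)^\dagger=\lambda^2-\lambda(T+T^\dagger)+TT^\dagger=(\lambda-T')(\lambda-T')^\dagger .
\end{equation}
The rational matrix function $\Theta(\lambda)=(\lambda-T')^{-1}(\lambda-T)$ is thus unitary at all but finitely many real points. Its poles can only be eigenvalues of $T'$, which are real. Being bounded on the real axis, it has no poles. Since it tends to the identity at infinity, $\Theta=1$ and $T'=T$.

As $u$ was arbitrary, $T$ has the form $1\otimes t$ and preserves $K_0(z)=\ket{\phi_z}\otimes\C^r$. Equation~\ref{eq:T} then gives $K_0(z)\subseteq K_1(z)$ for generic $z$, contradicting Equation~\ref{eq:position}. Some nonzero polynomial in $z$ and $\bar z$ must therefore vanish on $\Omega$. Four messages suffice by ordinary teleportation, so we have proved the following.

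\medskip\noindent\textbf{Result 3.} \textit{For any protocol with at most three messages and finite-dimensional entanglement, the states delivered exactly and with certainty lie on a real algebraic curve on the Bloch sphere, a set of measure zero. Exact and deterministic transmission of an arbitrary qubit requires exactly four messages, whether Alice has one copy, many copies, or a full description of the state.}

\section{Discussion}

A comparison with the reset protocol needs one correction. Ref.~\cite{parakh21} reports the probability $\frac12+|ab|^2$ for three copies. In that protocol the first attempt fails with probability $\frac12$, the reset succeeds with probability $2|ab|^2$, and the second attempt then succeeds with probability $\frac12$. The reported value omits the last factor, and the correct total is $\frac12+\frac12|ab|^2$.

Further resets help only to a limited extent. With one Bell pair and the corrections $1$ and $\sigma_z$, the diagonal entries of Equation~\ref{eq:sum} give $p(\phi)\le1/(2\max\{|a|^2,|b|^2\})$. This bound has minimum $\frac12$ and average $\ln2$. Table~\ref{tab:compare} collects the numbers.

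\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
Protocol & Copies & Worst case & Average\\
\hline
Reset protocol \cite{parakh21} & $3$ & $1/2$ & $7/12\approx0.583$\\
Reset protocol, repeated & any & $1/2$ & at most $\ln2\approx0.693$\\
Result 1 & $2$ & $17/30\approx0.567$ & same\\
Result 1 & $3$ & $73/120\approx0.608$ & same\\
Result 1 & $5$ & $25/39\approx0.641$ & same\\
Result 1 & $11$ & $209/300\approx0.697$ & same\\
Result 1 & $k\to\infty$ & $3/4$ & same\\
\hline
\end{tabular}
\caption{Probability of exact teleportation with one classical bit.}
\label{tab:compare}
\end{table}

With three copies, our guarantee for every state exceeds the average of the reset protocol. With five copies it exceeds $5/8$, the three-copy reset probability on its best input. With eleven copies it exceeds the average obtainable from any number of resets. The price is a larger shared state, of Schmidt rank four, six or eight, and a joint measurement by Alice.

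For $j=\frac12$, Bob only selects one of two qubits, so the protocol is a multicopy form of port-based teleportation. At $k=1$, Equation~\ref{eq:pk} reproduces the two-port value $2/5$ of Ishizaka and Hiroshima \cite{ishizaka09}. As $k$ grows it approaches the value of the column method for known states. Result 2 shows that, in this limit, more Bell pairs and more elaborate unitary corrections gain nothing.

A natural objection is that Bob must also be told about failures. If exactly one bit is allowed, Alice can send an arbitrary bit after a failure. Then $p$ is the probability that Bob holds the exact state and Alice knows it. If a third symbol is allowed, she can use it to announce failure. Result 3 shows that no way of using this symbol as a third correction makes the protocol certain to succeed. The exceptional curve in that result cannot be removed, since Pati's protocol \cite{pati00} is deterministic on a great circle.

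Equation~\ref{eq:sum} also bears on the cryptographic consequence suggested in Ref.~\cite{parakh21}. Bob's state, averaged over all of Alice's outcomes, is $\rho$ for every input. Neither the reset protocol nor ours can bias his measurement results unless Alice is allowed to select which runs are kept.

Some questions remain open. We have not determined the exact optimum for each finite $k$. For arbitrary entanglement and corrections, we have located the many-copy optimum only between $0.75$ and $0.761$. It would equal $3/4$ if $\E\|Y_\psi\|_1\ge\frac14\|Y\|_1$ held for every Hermitian $Y$. This is an inequality of the kind studied in quantum data hiding \cite{lami18}, and Equation~\ref{eq:quarter} establishes it only for multiples of unitaries. Finally, Result 3 uses finite dimension and gives no uniform lower bound on the failure probability. It does not decide whether three messages can bring that probability arbitrarily close to zero as the entanglement grows.

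\end{document}
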